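\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\WO}{\mathrm{WO}}

\begin{document}

\title{Interpreting graphs in sums of linear orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman and Stanley coded each directed graph $G$ in a linear ordering $L(G)$. Knight, Soskova, and Vatev, and also Harrison-Trainor and Montalb\'{a}n, showed that this coding admits no uniform interpretation of $G$ in $L(G)$ by $L_{\omega_1\omega}$-formulas. We give a short proof. Given a uniform interpretation, we could test whether $H$ is a copy of a rigid graph $G$ by evaluating the interpreting formulas in $L(G)+L(H)$. This test is Borel, and there is no Borel test of this kind for well-orderings.
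\end{abstract}

\maketitle

\section{Introduction}

Friedman and Stanley \cite{FS} showed that countable linear orderings are as hard to classify as countable graphs. To each directed graph $G$ they assigned an ordering $L(G)$, in an effective way, so that $G\cong H$ iff $L(G)\cong L(H)$. Many codings of this kind can be undone by fixed formulas that interpret the input in the output. Knight, Soskova, and Vatev \cite{KSV} proved that this one cannot, even with formulas of $L_{\omega_1\omega}$. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{KSV} analyzes the back-and-forth relations on tuples in $L(G)$. It transfers computable infinitary substructures from graphs to orderings, and it uses the Harrison ordering and Barwise-Kreisel Compactness. Harrison-Trainor and Montalb\'{a}n \cite{HTM} obtained the theorem from a stronger result. For each computable ordinal $\alpha\geq 2$, they built a structure with no $\Delta^0_\alpha$ copy whose tree of tuples has a computable copy. Their proof is corrected in \cite{Err}. Gonzalez, Harrison-Trainor, and Knight \cite{GHK} describe this work, and they show that structures of bounded Scott rank can be recovered from their trees of tuples by a Borel operator.

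Our proof does not analyze the types of tuples. An interpretation includes a formula saying when two tuples represent the same vertex. We evaluate this formula in the sum $L(G)+L(H)$, taking one tuple from each summand. If $G$ and $H$ are isomorphic and rigid, the result is an isomorphism between the two interpreted graphs. So we get a Borel test for being a copy of a given well-ordering, and classical descriptive set theory rules this out.

Two ideas come from \cite[Section 3]{KSV}: taking well-orderings as the input graphs, and moving tuples in $L(G)$ by changing the first terms of their entries. Lemmas \ref{wo} and \ref{sum} below are standard facts, for which we include proofs. The new step is the use of $L(G)+L(H)$ to test for isomorphism.

The rest of the introduction fixes notation and recalls what we need about well-orderings. Section 2 describes the orderings $L(G)$, and Section 3 proves the theorem. Section 4 gives two variants.

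\subsection{Conventions}

By a \emph{graph}, we mean a directed graph with universe $\omega$. The graphs form a Polish space $X$, with the topology inherited from $2^{\omega\times\omega}$. We regard a strict linear ordering of $\omega$ as a graph, and we write $\WO$ for the set of well-orderings in $X$. A structure is \emph{rigid} if its only automorphism is the identity. Well-orderings are rigid. The sum $M_1+M_2$ of two linear orderings is their disjoint union, with $M_1$ placed before $M_2$.

\subsection{Interpretations}

As in \cite{HMM} and \cite{KSV}, interpretations have no parameters, and they may use tuples of all lengths. Thus, we are given $L_{\omega_1\omega}$-formulas, one for each length or pair of lengths, that define in each linear ordering $M$ a set $D^M\subseteq M^{<\omega}$ and binary relations $\sim^M$ and $E^M$ on $M^{<\omega}$.

\begin{defn}
The formulas \emph{interpret} $G$ in $M$ if there is a surjection $\pi:D^M\rightarrow G$ such that for all $\bar{b},\bar{c}\in D^M$,
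\begin{enumerate}
\item $\bar{b}\sim^M\bar{c}$ iff $\pi(\bar{b})=\pi(\bar{c})$,
\item $\bar{b}\,E^M\,\bar{c}$ iff $G$ has an edge from $\pi(\bar{b})$ to $\pi(\bar{c})$.
\end{enumerate}
We call $\pi$ a \emph{decoding map}.
\end{defn}

This just says that $(D^M,E^M)/{\sim^M}\cong G$. Two decoding maps from $D^M$ onto $G$ differ by an automorphism of $G$. So, if $G$ is rigid, the decoding map is unique.

\subsection{Well-orderings and Borel sets}

We use three textbook theorems; see Sections 27, 31, and 22 of \cite{Ke}, respectively.

\begin{enumerate}
\item[(a)] (Completeness) For each co-analytic, and so for each Borel, set $B\subseteq 2^\omega$, there is a continuous $f:2^\omega\rightarrow X$ with $B=f^{-1}(\WO)$.
\item[(b)] (Boundedness) The members of an analytic subset of $\WO$ have only countably many order types.
\item[(c)] (Hierarchy) For each countable $\xi\geq 1$, some Borel subset of $2^\omega$ is not $\mathbf{\Sigma}^0_\xi$.
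\end{enumerate}

\begin{lem}
\label{wo}
There is no Borel set $R\subseteq X\times X$ such that for all $G\in\WO$ and all $H\in X$, we have $(G,H)\in R$ iff $G\cong H$.
\end{lem}

\begin{proof}
Suppose $R$ is such a set, say $\mathbf{\Sigma}^0_\xi$. Let $B\subseteq 2^\omega$ be any non-empty Borel set, and take $f$ as in (a). By (b), there are well-orderings $G_0,G_1,\ldots$ representing all of the order types in $f(B)$. Then
\[B=\bigcup_n\{x:(G_n,f(x))\in R\},\]
so $B$ is $\mathbf{\Sigma}^0_\xi$. This contradicts (c).
\end{proof}

\section{The Friedman-Stanley orderings}

We follow the presentation in \cite{KSV}. Fix a computable partition of $\mathbb{Q}$ into dense sets $A_0,A_1,\ldots$. List the atomic types of finite tuples of distinct vertices as $t_1,t_2,\ldots$, with shorter tuples first. For a graph $G$, the ordering $L(G)$ consists of the sequences
\[r_0q_1r_1\ldots q_nr_nk\in\mathbb{Q}^{<\omega}\qquad(n\geq 0),\]
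ordered lexicographically, such that
\begin{enumerate}
\item $r_0,\ldots,r_{n-1}\in A_0$ and $r_n\in A_1$,
\item the tuple $(a_1,\ldots,a_n)$ determined by $q_i\in A_{a_i}$ has some type $t_m$ in $G$, and $k$ is a natural number less than $m$.
\end{enumerate}
Whether a given sequence belongs to $L(G)$ depends on only finitely much of $G$. Here is the theorem that we shall prove.

\begin{thm}[Main Theorem of \cite{KSV}]
\label{main}
No choice of $L_{\omega_1\omega}$-formulas interprets $G$ in $L(G)$ for every graph $G$.
\end{thm}

A \emph{densely colored ordering} is a non-empty countable linear ordering without endpoints, partitioned into dense sets, called \emph{colors}. By Cantor's back-and-forth argument, if two such orderings have the same colors, then any finite partial map between them that preserves order and color extends to a color-preserving isomorphism.

\begin{defn}
A countable linear ordering is a \emph{shuffle sum} if it can be partitioned into intervals, called \emph{blocks}, so that the blocks form a densely colored ordering and any two blocks of the same color are isomorphic.
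\end{defn}

\begin{lem}
\label{basic}
Each $L(G)$ is a shuffle sum. If $G\cong H$, then $L(G)\cong L(H)$.
\end{lem}

\begin{proof}
For $r\in A_0\cup A_1$, take as a block the set of elements with first term $r$, and give it color $i$ if $r\in A_i$. Changing the first term gives an isomorphism between any two blocks of the same color.

If $h:G\rightarrow H$ is an isomorphism, take an automorphism $p$ of $(\mathbb{Q},<)$ with $p(A_a)=A_{h(a)}$ for all $a$. Replacing each term $q_i$ by $p(q_i)$, and keeping the other terms, gives an isomorphism from $L(G)$ onto $L(H)$.
\end{proof}

\begin{lem}
\label{sum}
Let $M_1$ and $M_2$ be isomorphic shuffle sums, and let $i\in\{1,2\}$. For each tuple $\bar{b}$ in $M_i$, there is an isomorphism from $M_i$ onto $M_1+M_2$ that fixes $\bar{b}$.
\end{lem}

\begin{proof}
Give $M_2$ the blocks and colors of $M_1$, by means of an isomorphism. The blocks of $M_1$, followed by those of $M_2$, again form a densely colored ordering, with the same colors. So, the identity map on the finitely many blocks that meet $\bar{b}$ extends to a color-preserving isomorphism $p$ from the blocks of $M_i$ onto the blocks of $M_1+M_2$. Now map each block $B$ isomorphically onto $p(B)$, using the identity if $B$ meets $\bar{b}$.
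\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that we have formulas interpreting $G$ in $L(G)$ for all $G$. Given graphs $G$ and $H$, let $N=L(G)+L(H)$, and write $M_1$ and $M_2$ for the two summands. Let
\[Z=\{(\bar{b},\bar{c})\in D^{M_1}\times D^{M_2}:\bar{b}\sim^N\bar{c}\}.\]
Note that $D$ is evaluated in each summand separately, while $\sim$ is evaluated in the sum. Let $R$ be the set of pairs $(G,H)$ for which $Z$ induces an isomorphism between the graphs interpreted in $M_1$ and $M_2$. That is,
\begin{enumerate}
\item[(i)] $Z$ has domain $D^{M_1}$ and range $D^{M_2}$,
\item[(ii)] for all $(\bar{b},\bar{c}),(\bar{b}',\bar{c}')\in Z$,
\[\bar{b}\sim^{M_1}\bar{b}'\iff\bar{c}\sim^{M_2}\bar{c}'
\quad\text{and}\quad
\bar{b}\,E^{M_1}\,\bar{b}'\iff\bar{c}\,E^{M_2}\,\bar{c}'.\]
\end{enumerate}
Since the interpreted graphs are copies of $G$ and $H$, it is immediate that $(G,H)\in R$ implies $G\cong H$.

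The set $R$ is Borel. Indeed, $M_1$, $M_2$, and $N$ are sub-orderings of the fixed countable ordering $\mathbb{Q}^{<\omega}+\mathbb{Q}^{<\omega}$, and membership of a given point in any of them is a clopen condition on $(G,H)$. By induction on formulas, it is a Borel condition that a given tuple lies in one of these three orderings and satisfies a given $L_{\omega_1\omega}$-formula there. Conditions (i) and (ii) only add quantifiers over the countable set of tuples.

\begin{lem}
\label{key}
If $G$ is rigid and $G\cong H$, then $(G,H)\in R$.
\end{lem}

\begin{proof}
By Lemmas \ref{basic} and \ref{sum}, the orderings $M_1$, $M_2$, and $N$ are all copies of $L(G)$. Let $\pi_1$, $\pi_2$, and $\pi$ be their decoding maps onto $G$. These are unique, since $G$ is rigid.

Take $\bar{b}\in D^{M_i}$. By Lemma \ref{sum}, some isomorphism $g:M_i\rightarrow N$ fixes $\bar{b}$. Then $\pi\circ g$ is a decoding map for $M_i$, so it equals $\pi_i$. Hence, $\bar{b}\in D^N$ and $\pi(\bar{b})=\pi_i(\bar{b})$.

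It follows that for $\bar{b}\in D^{M_1}$ and $\bar{c}\in D^{M_2}$,
\[(\bar{b},\bar{c})\in Z\iff\pi(\bar{b})=\pi(\bar{c})\iff\pi_1(\bar{b})=\pi_2(\bar{c}).\]
Since $\pi_1$ and $\pi_2$ are decoding maps onto the same graph, (i) and (ii) hold.
\end{proof}

Thus, $R$ is a Borel set, and for $G\in\WO$ and $H\in X$, we have $(G,H)\in R$ iff $G\cong H$. This contradicts Lemma \ref{wo}, and Theorem \ref{main} is proved.\qed

\section{More on uniform interpretations}

The proof of Theorem \ref{main} is complete, and we add two variants. First, the argument in \cite{KSV} shows that any proposed interpretation already fails on some well-ordering. We can get this too.

\begin{prop}
No choice of $L_{\omega_1\omega}$-formulas interprets $G$ in $L(G)$ for every $G\in\WO$.
\end{prop}

\begin{proof}
Given such formulas, define $R$ by (i) and (ii). As before, $R$ is Borel, and it agrees with isomorphism on $\WO\times\WO$. For a graph $G$ and a vertex $a$, form $G_a$ by placing a copy of $(\omega,<)$ before the subgraph of predecessors of $a$, and renumbering, in a Borel way, so that the universe is $\omega$. Let $R'$ be the set of pairs $(G,H)$ such that
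\[\{(a,b):(G_a,H_b)\in R\}\]
is an isomorphism from $G$ onto $H$. Then $R'$ is Borel, and $(G,H)\in R'$ implies $G\cong H$. If $G$ and $H$ are isomorphic well-orderings, then $(G_a,H_b)\in R$ iff the predecessors of $a$ and of $b$ have the same order type, so $(G,H)\in R'$. This contradicts Lemma \ref{wo}.
\end{proof}

Second, the proof uses very little about the particular embedding $L$.

\begin{prop}
\label{general}
Let $\Phi$ be a Borel function from graphs to linear orderings of $\omega$. Suppose that each $\Phi(G)$ is a shuffle sum, and that $G\cong H$ implies $\Phi(G)\cong\Phi(H)$. Then no choice of $L_{\omega_1\omega}$-formulas interprets $G$ in $\Phi(G)$ for every graph $G$.
\end{prop}

\begin{proof}
Repeat Section 3, with the hypotheses in place of Lemma \ref{basic}. The universes of $M_1$, $M_2$, and $N$ are now fixed, and each atomic fact about them is a Borel condition on $(G,H)$, so $R$ is again Borel.
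\end{proof}

In particular, Theorem \ref{main} remains true if we consider only undirected graphs. There is a Turing computable embedding $\Gamma$ of directed graphs in undirected graphs such that fixed finitary formulas define a copy of $G$ in $\Gamma(G)$; see \cite{M} or \cite[Section 1]{KSV}. A uniform interpretation of undirected graphs $U$ in $L(U)$ would then yield one of directed graphs $G$ in $L(\Gamma(G))$, contrary to Proposition \ref{general}.

Knight, Soskova, and Vatev conjectured that Theorem \ref{main} holds for every Turing computable embedding of graphs in linear orderings. Proposition \ref{general} confirms this when the outputs are shuffle sums. Our argument does not settle the general case.

\begin{thebibliography}{9}

\bibitem{FS} H.\ Friedman and L.\ Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J.\ Symb.\ Logic 54 (1989), 894--914.

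\bibitem{GHK} D.\ Gonzalez, M.\ Harrison-Trainor, and J.\ Knight, \emph{Recovering a structure from its tree of tuples}, preprint, 2026, arXiv:2610.05611.

\bibitem{HMM} M.\ Harrison-Trainor, R.\ Miller, and A.\ Montalb\'{a}n, \emph{Borel functors and infinitary interpretations}, J.\ Symb.\ Logic 83 (2018), 1434--1456.

\bibitem{HTM} M.\ Harrison-Trainor and A.\ Montalb\'{a}n, \emph{The tree of tuples of a structure}, J.\ Symb.\ Logic 87 (2022), 21--46.

\bibitem{Err} \emph{Errata to: The tree of tuples of a structure}, 2026, as cited in \cite{GHK}.

\bibitem{Ke} A.\ S.\ Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KSV} J.\ Knight, A.\ Soskova, and S.\ Vatev, \emph{Coding in graphs and linear orderings}, J.\ Symb.\ Logic 85 (2020), 673--690; arXiv:1903.06948.

\bibitem{M} D.\ Marker, \emph{Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

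\end{thebibliography}

\end{document}
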